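\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\begin{center}
{\bf Stable Turing patterns in reaction-diffusion systems with arbitrarily strong disorder}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bose and Chaudhuri concluded from simulations of the Gierer-Meinhardt model that Turing patterns tolerate randomness and anisotropy. We prove that stable patterns exist, and that their number grows exponentially with the area of the lattice. At the parameter values of those simulations, this is shown for (i) the spanning percolation cluster, at every occupation probability $p_c<p<1$, and (ii) a lattice in which reaction occurs at a random fraction $0<p<1$ of the sites, however small. For (iii) anisotropic and (iv) random diffusion coefficients, it is shown for every realization with a positive density of fast bonds, provided the activator diffusion coefficient lies below a bound independent of the realization and of the lattice size.
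\end{abstract}

\section*{I. Introduction}

Turing \cite{Turing} discovered that a uniform chemical state can be destabilized by diffusion. In the Gierer-Meinhardt (GM) model \cite{GM,Koch}, a self-enhancing activator is held in check by a rapidly spreading inhibitor, and the outcome is an array of activator peaks. Real reaction-diffusion (RD) media are irregular. Bose and Chaudhuri \cite{BC} therefore simulated the model on a $30\times30$ lattice with vacant sites (Case I), sites without reaction (Case II), anisotropic diffusion (Case III) and random diffusion coefficients (Case IV). Patterns survived in most runs. They disappeared in Case II when the fraction of reactive sites fell from $0.01$ to $0.005$, and in Case IV when the fraction of fast bonds fell from $0.3$ to $0.2$. A later numerical study dealt with stripes \cite{BC2}.

The linear instability of the uniform state on a network is now well understood \cite{OS,NM}, but instability does not guarantee a stable pattern \cite{Krause}. Stable GM spikes are known in the continuum, in the limit of small activator diffusion \cite{WW}. The closest lattice work is that of Kolokolnikov, Wei and Xie \cite{KWX}, who analyse spikes on a cycle when the activator diffusion is zero or small. Bramburger, Holzer and Williams \cite{BHW} prove persistence of steady states on large networks with a graphon limit, a class which excludes lattices. Pelz and Ward \cite{PW} study symmetry breaking among small reactive compartments in a passive medium. We know of no earlier proof of stable Turing patterns on a percolation cluster or with randomly diluted reactions.

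In Section II, we show that a stable spike can be transplanted into an almost arbitrary network. We then construct such spikes for Cases I and II, with no limit taken in the rate constants or diffusion coefficients. Section III treats Cases III and IV. Section IV discusses the scope of the results.

\section*{II. Random structure and random dynamics}

A \emph{medium} is a connected graph with coefficients $\varepsilon_{xy},D_{xy}>0$ on its bonds. We put $\chi_x=1$ at reactive sites, of which there is at least one, and $\chi_x=0$ at the others. Let $(L_\varepsilon u)_x=\sum_y\varepsilon_{xy}(u_x-u_y)$. Define $L_D$ likewise, and let $L$ be the same operator with unit coefficients. The lattice GM equations of \cite{BC}, in continuous time, are
\begin{equation}\label{gm}
\dot a=-Aa+\chi\frac{a^2}{h},\quad \tau\dot h=-Bh+\chi a^2,\qquad A=L_\varepsilon+\chi,\quad B=L_D+\chi .
\end{equation}
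In terms of the diffusion coefficients $D_a,D_h$ and removal rates $\mu_a,\mu_h$, the unit of time is $1/\mu_a$, and $\varepsilon=D_a/\mu_a$, $D=D_h/\mu_h$, $\tau=\mu_a/\mu_h$. The values used in \cite{Koch,BC}, which we call \emph{standard}, are
\[
\varepsilon=1/2,\qquad D=10,\qquad \tau=1/2 .
\]
A steady state is \emph{stable} if all eigenvalues of its Jacobian have negative real part. It then attracts all nearby initial data. Let $p_c$ be the site percolation threshold.

\medskip\noindent{\bf Theorem 1.} {\it Take the standard values on the periodic $N\times N$ lattice. Consider either the spanning cluster when sites are occupied with probability $p\in(p_c,1)$ (Case I), or the full lattice when sites are reactive with probability $p\in(0,1)$ (Case II). There is $c>0$ such that, with probability tending to one as $N\to\infty$, the uniform state $(1,1)$ is unstable and there are at least $e^{cN^2}$ stable positive steady states, each having at least $cN^2$ peaks with $a>3$.

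This remains true if the two coefficients on each bond are multiplied by a common positive random factor. The factors are independent, their law may depend on the direction of the bond, and they need only equal $1$ with positive probability.}
\medskip

We use one representation throughout. Let a walker jump at rates $\varepsilon_{xy}$ and be killed at rate $\chi_x$. If it dies at time $T$ and site $X_T$, then
\begin{equation}\label{walk}
\big((\sigma+A)^{-1}\chi f\big)_x=E_x\big[e^{-\sigma T}f(X_T)\big],\qquad \re\sigma\ge0 ,
\end{equation}
and similarly for $B$. In all our media the walker dies with probability one, so bounded functions obey the maximum principle. The operator
\[
G_\sigma(f,g)=\big((\sigma+A)^{-1}\chi f,\ (\tau\sigma+B)^{-1}\chi g\big)
\]
has norm at most $1$ in the maximum norm, whatever the disorder. With $U=(a,h)$ and $F(U)=(a^2/h,a^2)$, steady states solve $U=G_0F(U)$. Eigenvectors with $\re\sigma\ge0$ solve $Z=G_\sigma F'(U)Z$. The nonzero entries of $F'$ are $2w$, $-w^2$ and $2a$, where $w=a/h$.

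\medskip\noindent{\bf Lemma.} {\it If a finite medium contains a sufficiently large square block, or a sufficiently long unbranched chain, of reactive sites with standard bonds, then $(1,1)$ is unstable.}

\smallskip\noindent{\it Proof.} A number $\sigma>0$ is an eigenvalue if the symmetric matrix
\begin{equation}\label{H}
H(\sigma)=\sigma+L_\varepsilon-\chi+2\chi(\tau\sigma+B)^{-1}\chi
\end{equation}
is singular. It is positive for large $\sigma$, so a negative direction of $H(0)$ suffices. For $v$ supported well inside the block or chain,
\[
\langle Bv,H(0)Bv\rangle=\langle v,(1+10L)(5L^2-9.5L+1)v\rangle .
\]
The polynomial is negative at $L=1$. Take for $v$ a truncated wave of period six, which has $Lv=v$ away from the cut. The boundary terms are negligible when the piece is large. $\Box$

\subsection*{Transplanting a spike}

A \emph{seed} is an infinite connected subgraph of the square lattice, with the standard values and a reactive root $o$, in which every site is within a bounded distance of a reactive one. It must carry a positive steady state $U^*=(a^*,h^*)$ with two properties:

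\smallskip
(S1) $a^*$, $h^*$ and $w^*=a^*/h^*$ tend to zero at infinity;

(S2) the linearized equations have no nonzero bounded mode with $\re\sigma\ge0$.
\smallskip

\noindent An \emph{$R$-copy} in a medium is a replica of the part of the seed within graph distance $R$ of $o$, having further bonds only at sites at distance exactly $R$. Of the medium as a whole we require only
\begin{equation}\label{cond}
\varrho_x\chi_x+\sum_y(\varrho_xD_{xy}-\varepsilon_{xy})\le0.9\,\chi_x,\qquad \varrho_x=\max_y\frac{\varepsilon_{xy}}{D_{xy}} .
\end{equation}
This holds whenever $D_{xy}=20\varepsilon_{xy}$, for any graph, any bond strengths and any $\chi$. If $h\ge0$ and $Bh\ge0$, then $\sum_y\varepsilon_{xy}h_y\le\varrho_x(\chi_x+\sum_yD_{xy})h_x$, so \eqref{cond} gives
\begin{equation}\label{super}
L_\varepsilon h\ge-0.9\,\chi h .
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it Fix a seed and $\delta>0$, and let $R$ be sufficiently large. Let a finite medium with $\tau=1/2$ satisfy \eqref{cond} and contain $m$ disjoint $R$-copies. For each nonempty selection of copies there is a stable positive steady state within $\delta$ of $U^*$ on the selected copies and within $\delta$ of zero elsewhere. The radius $R$ does not depend on $m$ or on the medium.}
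\medskip

Gluing nondegenerate localized solutions is a classical idea \cite{Ang}. Here the surroundings are uncontrolled, and $F$ is singular at the background state $(0,0)$.

\smallskip\noindent{\it Proof.} Let $\tilde U$ equal $U^*$ on the selected copies and zero elsewhere. The \emph{cores} are the balls of radius $r<R$ about the selected roots. Let $J=F'(\tilde U)$ on the cores and $J=0$ elsewhere. All norms are maximum norms.

\emph{Step 1.} There are $K$ and $r_0$, depending only on the seed, such that
\begin{equation}\label{inv}
\|U\|\le K\|U-G_\sigma JU\|\qquad(r\ge r_0,\ \re\sigma\ge0).
\end{equation}
Otherwise there is a sequence of examples with $r\to\infty$, $\|U\|=1$ and $\|U-Z\|\to0$, where $Z=G_\sigma JU$. Then $\|JU\|\ge\|Z\|\to1$. By (S1), $J$ is small far from the roots. Hence $|Z_x|$ is bounded below at some site $x$ within a bounded distance of a root. The equations for $Z$ at $x$ show that $\sigma$ is bounded. Around that root, a subsequence converges pointwise to a nonzero bounded mode of the seed, contradicting (S2).

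\emph{Step 2.} Put $\eta=\min(0.1,1/(6K))$. Fix $r\ge r_0$ so that $a^*,w^*\le\eta/2$ at distances $\ge r$. Define $\hat F=F$ on the cores, and outside them
\[
\hat F=\big(a\min(a/h,\eta),\ a\min(a,\eta)\big),
\]
with $a,h$ replaced by their positive parts and $a/0=\infty$. This expression has Lipschitz constant at most $3\eta$. Decrease $\delta$ below $\eta/2$ so that, within $\delta$ of $\tilde U$, the map $\hat F-J$ has Lipschitz constant at most $1/(2K)$, $U$ is positive on the cores, and $w\le\eta$ on their rims.

We claim that $\|\tilde U-G_0\hat F(\tilde U)\|\to0$ as $R\to\infty$, uniformly in the medium. Delete the sources farther than $R/2$ from the roots. This changes $G_0\hat F(\tilde U)$ in the medium, and $U^*=G_0F(U^*)$ in the seed, by $o(1)$. A walker survives $R/4$ jumps inside a copy with probability $o(1)$. By \eqref{walk}, the two functions therefore agree up to $o(1)$ within $3R/4$ of a root. A walker starting elsewhere reaches a source with probability $o(1)$, and $\tilde U=o(1)$ there. This proves the claim.

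For large $R$, the map $U\mapsto(1-G_0J)^{-1}G_0(\hat F(U)-JU)$ thus sends the $\delta$-ball about $\tilde U$ into itself, and it contracts by the factor $1/2$. Its fixed point satisfies $U=G_0\hat F(U)$ and is positive by \eqref{walk}.

\emph{Step 3.} Outside the cores, $a\le\eta$ and $Aa\le\eta\chi a$. With \eqref{super} this gives
\[
\big(L_\varepsilon+(1-\eta)\chi\big)(\eta h-a)\ge0
\]
there. Since $\eta h\ge a$ on the rims, the maximum principle gives $w\le\eta$ everywhere outside the cores. Hence $\hat F(U)=F(U)$, and $U$ is a true steady state. Finally $\|F'(U)-J\|\le1/(2K)$. By \eqref{inv}, any solution of $Z=G_\sigma F'(U)Z$ with $\re\sigma\ge0$ has $\|Z\|\le\|Z\|/2$, and so vanishes. $\Box$
\medskip

It remains to find seeds. Write $a^*=(V/W)\alpha$ and $h^*=(V/W^2)\beta$, with $\alpha_o=\beta_o=1$, so that $w=W\alpha/\beta$. The steady equations and their linearization become
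\begin{gather}
A\alpha=W\chi\alpha^2/\beta,\qquad B\beta=V\chi\alpha^2,\label{st}\\
(\sigma+A)\phi=\chi\big(2w\phi-W(\alpha/\beta)^2\psi\big),\qquad(\sigma/2+B)\psi=2V\chi\alpha\phi.\label{lin}
\end{gather}
Given $\alpha$, the second equation of \eqref{st} determines $\beta$ and $V$. Let $b$ be the bounded solution of $Bb=0$ off $o$ with $b_o=1$. Then $\beta\ge b$.

\subsection*{A seed for Case I}

Take a site with four neighbours. One neighbour is a dead end, which is the root. The other three begin straight infinite arms. All sites are reactive, and we label them by their distance $n$ from the root. For $n\ge1$ we have $b_n=b_1q^{n-1}$, where
\[
q=\frac{21-\sqrt{41}}{20}=0.72984\ldots,\qquad b_1=\frac{10}{41-30q}=0.52343\ldots
\]
Also $V_0:=\langle b,Bb\rangle=11-10b_1=5.7656\ldots$

\emph{Existence.} In terms of $r_n=\alpha_n/\alpha_{n-1}$, the first equation of \eqref{st} reads $W=(3-r_1)/2$ and
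\begin{equation}\label{ratio}
r_1=\frac1{6-2w_1-3r_2},\qquad r_n=\frac1{4-2w_n-r_{n+1}}\quad(n\ge2).
\end{equation}
Consider the box $r_1\in[0.26,0.28]$, $r_2\in[0.31,0.33]$, and $r_n\in[0.25,0.30]$ for $n\ge3$. In it $W\in[1.36,1.37]$ and
\[
I:=\sum_{n\ge2}q^{n-1}\alpha_n^2\in[0.0047,0.0067].
\]
Pairing the second equation of \eqref{st} with $b$ gives $V=V_0/(1+b_1\alpha_1^2+3b_1I)$. The same equation gives $\beta_1=(11-V)/10$, $\beta_2=q\beta_1+VI/10$, and $\beta_{n+1}\ge q\beta_n$ for $n\ge1$. Therefore
\begin{gather*}
V\in[5.48,5.53],\qquad \beta_1\in[0.547,0.552],\qquad\beta_2\in[0.399,0.407],\\
w_1\in[0.64,0.70],\qquad w_2\in[0.27,0.32],\qquad w_{n+1}\le0.42\,w_n\quad(n\ge2).
\end{gather*}
The right sides of \eqref{ratio} then lie in $[0.263,0.278]$, $[0.311,0.327]$ and $[0.266,0.293]$ respectively. They define a continuous map of the box into itself in the product topology. The Schauder-Tychonoff theorem gives a solution, and (S1) follows from the geometric decay of $\alpha$ and $w$.

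\emph{Stability.} The linearization is close to the skew-gradient form studied by Yanagida \cite{Yan}, which suggests an energy estimate. Suppose \eqref{lin} has a nonzero bounded solution, not necessarily symmetric in the arms, with $\sigma=s+i\omega$ and $s\ge0$. The right sides decay geometrically, so the solution is square summable. Rescaling $\psi$ gives
\[
(\sigma+M)\phi+C(\alpha/\beta)^2\psi=0,\qquad(\sigma+2B)\psi=C\alpha\phi,
\]
where $M=A-2w$ and $C=2\sqrt{VW}<5.51$. Normalize so that $\|\phi\|_2=1$, and put $t=\|\psi\|_2$.

The difference $\alpha-\alpha^2/\beta^2$ is nonnegative and vanishes at the root. It is at most $0.039$ for $n=1$, at most $\beta_2^2/4<0.0415$ for $n=2$, and at most $\alpha_3<0.028$ beyond. Hence
\begin{equation}\label{en}
|\sigma+\langle\phi,M\phi\rangle+\Gamma|\le0.23\,t,\qquad \Gamma:=\langle C\alpha\phi,\psi\rangle=\bar\sigma t^2+2\langle\psi,B\psi\rangle .
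\end{equation}
Now
\[
\langle\phi,M\phi\rangle=\sum_x(1-2w_x)|\phi_x|^2+\tfrac12\sum_{\rm bonds}|\phi_x-\phi_y|^2,
\]
and $1-2w$ is at least $-1.74$, $-0.4$, $0.36$, $0.72$ for $n=0$, $1$, $2$, $\ge3$. Keeping only the sites $0,1$ and their bond shows that $M\ge-1.41$. As $B\ge1$, the real part of \eqref{en} gives $2t^2-1.41\le0.23t$, so $t<0.9$. The imaginary part gives $|\omega|(1-t^2)\le0.23t$, so $\omega^2/4<0.3$.

For $\lambda\ge2$ we then have $\re(\sigma+\lambda)^{-1}\ge\lambda^{-1}/(1.3+s/2)$. By the Cauchy-Schwarz inequality, $\langle f,B^{-1}f\rangle\ge|\langle b,f\rangle|^2/V_0$. Since $\psi=(\sigma+2B)^{-1}C\alpha\phi$ and $C^2/(2V_0)>2.58$, it follows that
\[
s+\re\Gamma\ge s+\frac{2.58\,|\ell|^2}{1.3+s/2}\ge1.98\,|\ell|^2,\qquad\ell=\langle b\alpha,\phi\rangle .
\]
The last step holds because $|\ell|^2\le1.03$, which makes the middle expression increasing in $s$. Thus \eqref{en} requires
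\begin{equation}\label{contra}
\langle\phi,M\phi\rangle+1.98\,|\ell|^2\le0.207 .
\end{equation}

We show that the left side is at least $0.21$. Put $g=b_1\alpha_1\in[0.136,0.147]$. The sum of $b^2\alpha^2$ over the three arms is below $0.004$. The inequality $|u+v|^2\ge0.9|u|^2-9|v|^2$ therefore gives
\[
1.98\,|\ell|^2\ge1.78\,|\phi_0+g\phi_1|^2-0.08\sum_{\rm arms}|\phi_x|^2 .
\]
After subtracting $0.21\|\phi\|_2^2$, the site coefficients are at least $-1.95$, $-0.61$, $0.07$, $0.43$. Discard the sites with $n>3$. Eliminate $n=3$ and then $n=2$ by means of $\frac12|u-v|^2+c|v|^2\ge c|u|^2/(1+2c)$. Each arm contributes at least $0.1875|\phi_1|^2$. What remains is at least
\begin{multline*}
-1.95|\phi_0|^2-0.05|\phi_1|^2+\tfrac12|\phi_0-\phi_1|^2+1.78|\phi_0+g\phi_1|^2\\
\ge0.33|\phi_0|^2-0.52|\phi_0\phi_1|+0.45|\phi_1|^2\ge0 .
\end{multline*}
This contradicts \eqref{contra} and proves (S2).

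\subsection*{A seed for Case II}

Take the whole lattice, with coordinates $(x_1,x_2)$. The reactive sites are the origin $o$ and the \emph{rows} $x_2\in360+720\mathbb Z$. Let $\gamma$ be bounded and harmonic in the strip $|x_2|<360$ off $o$, with $\gamma_o=1$ and $\gamma=0$ outside the strip. Put $\kappa=(L\gamma)_o$, and let $j(x_1)=\gamma(x_1,359)$ be the flux into an adjacent row. We first show that
\begin{equation}\label{geo}
0.72\le\kappa\le1,\qquad j\le0.0011,\qquad j\le\tfrac{11}{30}\,b\ \text{ on } x_2=\pm360 .
\end{equation}

Let $\theta_i=(2i-1)\pi/1440$ and $s_i=\sin\theta_i$ for $1\le i\le360$. Separation of variables gives
\[
\frac1\kappa=\sum_i\frac1{1440\,s_i\sqrt{1+s_i^2}},\qquad
\hat\jmath(k)=\frac{\kappa}{2T_{360}(2-\cos k)}=\frac\kappa2\prod_i\frac{1-\cos2\theta_i}{2-\cos2\theta_i-\cos k},
\]
where $\hat\jmath$ is the Fourier transform and $T_{360}$ is the Chebyshev polynomial. The bounds $s+s^3/6\le\arcsin s\le s+(\pi/2-1)s^3$ put $\theta_i/(s_i\sqrt{1+s_i^2})$ in $[0.82,1.111]$. Since $\sum_i1/(\pi(2i-1))=1.249\ldots$, the first claim follows.

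The $i$th factor of the product is the transform of the probability distribution $\tanh(\nu_i/2)e^{-\nu_i|x_1|}$, where $\sinh(\nu_i/2)=s_i$. In particular $\nu_1\le\pi/720<1/225$. Convolution preserves the bounds satisfied by the first factor. Hence $j\le\kappa\nu_1/4\le0.0011$ and $j(x_1\pm1)\ge(1-1/225)j(x_1)$.

Let $\zeta=(1-d/15)_+^2$, where $d$ is the distance to the rows $x_2=\pm360$. The last inequality gives $L(j\zeta)\le4j/15$ on these rows and $L(j\zeta)\le0$ elsewhere. As $4/15+1/10=11/30$, we get $B(\gamma+\frac{30}{11}j\zeta)\le0$ off $o$. So $\gamma+\frac{30}{11}j\zeta\le b$, which completes \eqref{geo}.

\emph{Existence.} Put $\bar\alpha=(3\gamma+b)/4$ and let $\gamma\le\alpha\le\bar\alpha$. Then $W:=(A\alpha)_o$ lies between $1$ and $1+\kappa/2\le3/2$. On the rows, by \eqref{geo},
\[
A\bar\alpha\ge\tfrac{19}{80}b-\tfrac38\cdot\tfrac{11}{30}b=\tfrac1{10}b\ge\tfrac1{16}Wb\ge W\alpha^2/\beta .
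\]
At nonreactive sites $A\bar\alpha=0$. The bounded solution of $A\alpha'=W\chi\alpha^2/\beta$ off $o$, with $\alpha'_o=1$, therefore lies between $\gamma$ and $\bar\alpha$. The map $\alpha\mapsto\alpha'$ is continuous in the product topology, so it has a fixed point. This solves \eqref{st}, with $\alpha/\beta\le1/4$ and $w\le3/8$ on the rows.

By \eqref{walk}, $b$ tends to zero at infinity, and hence so do $\alpha$ and $\beta$. Suppose that $\alpha/b$ has upper limit $l>0$ at infinity. Translate along a sequence attaining it, and divide by the value of $b$ at the new origin. Neighbouring values of $b$ have bounded ratios, so a subsequence converges. In the limit $u=lb-\alpha$ is nonnegative and vanishes at the origin. Since $w\le3/8$ on the rows, it satisfies $(L+\frac54\chi)u\ge1.15\,l\chi b$. This forces $u\equiv0$, which is impossible on the rows. Thus (S1) holds.

\emph{Stability.} We use two comparisons for bounded $u$ and $\re z\ge0$, writing $|u|_*$ for the supremum over the rows. First, if $(z+cL+\chi)u=\chi f$ off $o$, comparison with $|u_o|(\gamma+0.0011c)+|f|_*$ gives
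\begin{equation}\label{row}
|u|_*\le0.0011c\,|u_o|+|f|_* .
\end{equation}
Second, if $(z+L)u=0$ in the strip off $o$, then
\begin{equation}\label{dtn}
\big|((z+L)u)_o-(\kappa+n(z))u_o\big|\le\kappa|u|_*,\qquad n(z)=z+\int\frac{z}{z+\lambda}\,\frac{d\nu(\lambda)}{\lambda}.
\end{equation}
Here $\nu$ is the spectral measure of the Dirichlet Laplacian of the punctured strip, for the indicator of the four neighbours of $o$. To see this, note that the left side vanishes if $u=0$ on the rows, while the part of $u$ driven by the rows is bounded by $(1-\gamma)|u|_*$.

Put $k=\kappa/2\in[0.36,0.5]$, $W_0=1+k$ and $k'=k+0.05$. We have $V\le1+10\kappa=20k'\le11$. From \eqref{row}, $|b|_*\le0.011$, so $|\alpha|_*\le0.00275$ and $|\beta|_*\le0.0111$. Then \eqref{dtn} at $z=0$ gives
\[
|W-W_0|\le0.0014,\qquad0\le1-V/(20k')\le0.0111 .
\]
Let $(\phi,\psi)$ be a bounded solution of \eqref{lin} with $\re\sigma\ge0$. By conjugation we may take $\im\sigma\ge0$. Define
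\[
X=\tfrac12n(2\sigma),\qquad Y=\tfrac12n(\sigma/20),\qquad Q=k'/(k'+Y).
\]
Both $X$ and $Y$ lie in the first quadrant, so $Q$ lies in the disc with diameter $[0,1]$. By \eqref{dtn}, the inhibitor equation at $o$ gives
\[
|\psi_o|\le2|\phi_o|+|\psi|_*,\qquad|\psi_o-2Q\phi_o|\le0.0222|\phi_o|+|\psi|_* .
\]
By \eqref{row},
\[
|\phi|_*\le0.00055|\phi_o|+\tfrac34|\phi|_*+\tfrac3{32}|\psi|_*,\qquad|\psi|_*\le0.011|\psi_o|+0.0605|\phi|_* .
\]
Together these yield $|\psi|_*\le0.023|\phi_o|$ and $|\phi|_*\le0.011|\phi_o|$. If $\phi_o=0$, the solution vanishes at all reactive sites and hence everywhere. Otherwise set $\phi_o=1$. The activator equation at $o$ gives $|X+W_0-W(2-\psi_o)|\le0.0055$, and so
\begin{equation}\label{scal}
|X-W_0(1-2Q)|\le1.5\times0.046+0.0028+0.0055<0.08 .
\end{equation}

To rule this out, let $S=\re X+\frac1{20}\im X$. We claim that
\begin{equation}\label{S}
|Y|\le S,\qquad \im Y\le S/2 .
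\end{equation}
It suffices to check each term of $n$, and the linear term is immediate. For $\sigma\ne0$ the others contribute to $X$ and $Y$ in the proportions $1/(1+\xi)$ and $1/(1+40\xi)$, where $\xi=\lambda/(2\sigma)$. Write $1+\xi=u-iv$ and $P=|1+40\xi|$, so that $P^2\ge u^2+1600v^2$. The contributions to $S$, $|Y|$ and $\im Y$ are $(u+v/20)/(u^2+v^2)$, at most $1/P$, and $40v/P^2$. The claim follows from
\[
(u+v/20)P\ge u^2+v^2,\qquad(u+v/20)P^2\ge80v(u^2+v^2).
\]

Since $|\im Q|\le1/2$, \eqref{scal} implies $S+2W_0\re Q\le W_0+0.16$. In particular $S<5k'$. Next,
\[
\frac{k'}{\re Q}=k'+\re Y+\frac{(\im Y)^2}{k'+\re Y}\le k'+\tfrac54S .
\]
Indeed, by \eqref{S} and convexity only $\re Y=0$ and $\re Y=S$ need checking. The inequality of the means now gives
\[
S+2W_0\re Q-W_0\ge2\sqrt{1.6\,W_0k'}-0.8k'-W_0 .
\]
The right side is concave in $k$. It exceeds $0.20$ at $k=0.36$ and $0.35$ at $k=0.5$. This contradicts the upper bound $0.16$ and proves (S2).

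\medskip\noindent{\it Proof of Theorem 1.} Both seeds have $a^*_o=V/W\ge4$. Take $\delta=1/2$ and $R$ large. Condition \eqref{cond} holds in all the media of the theorem.

In Case II, divide the lattice into large boxes of fixed size. Each independently contains an $R$-copy with positive probability, and likewise a block as in the Lemma. By the law of large numbers, both occur with positive density.

In Case I, some neighbour of a given large box is joined to infinity outside the box with positive probability. Independently, the occupied sites in the box may be exactly its boundary ring and the seed, with standard bonds. By the ergodic theorem, $R$-copies have positive density in the infinite cluster. For $p>p_c$, with probability tending to one, an $N\times N$ box contains exactly one cluster of diameter at least $\sqrt N$, and it spans the box \cite{PP}. It contains all these copies except those within $O(\sqrt N)$ of the boundary. A fixed fraction of the copies are disjoint, and their arms supply the chain needed in the Lemma.

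In both cases Theorem 2 applies with $m$ proportional to $N^2$. At least $2^{m-1}$ of the selections contain $m/2$ or more copies. $\Box$

\section*{III. Anisotropic and random diffusion coefficients}

All sites are now reactive. In Case IV of \cite{BC}, a bond is standard with probability $p$, and otherwise both species cross it at the slow rate. A transition to a homogeneous state $(2,2)$ was reported between $p=0.3$ and $p=0.2$. However, a positive uniform steady state must satisfy $a=h=a^2$, so the only one is $(1,1)$. For every $p>0$, a large lattice contains a block as in the Lemma with probability tending to one. Hence there is no stable homogeneous phase at any $p>0$ in the limit of a large lattice.

Slow bonds and strong anisotropy violate \eqref{cond}. The next result needs no relation between the two sets of coefficients. We start from spikes with an immobile activator, as in \cite{KWX}, and continue them uniformly in the system size, as MacKay and Sepulchre \cite{MS} do for weakly coupled units. Here the inhibitor coupling is not weak.

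\medskip\noindent{\bf Theorem 3.} {\it Let $0<\tau<1$ and $\bar D\ge1$. There are $\varepsilon_0,c>0$ with the following property. Take any connected subgraph of a periodic square lattice, with $\chi\equiv1$ and arbitrary coefficients $0<\varepsilon_{xy}\le\varepsilon_0$, $0<D_{xy}\le\bar D$. Suppose that $m\ge1$ bonds are fast, in the sense that $D_{xy}\ge1$. Then $(1,1)$ is unstable, and there are at least $2^{cm}$ stable nonuniform positive steady states.}

\smallskip\noindent{\it Proof.} A fast bond gives $B$ an eigenvalue of at least $3$. On its unit eigenvector, the form of $H(0)$ in \eqref{H} is at most $8\varepsilon_0-1/3$. This is negative for small $\varepsilon_0$, which proves instability.

Let $g_z=(z+B)^{-1}$ and $\vartheta=4\bar D/(1+4\bar D)$. By \eqref{walk}, for $\re z\ge0$,
\[
|g_z(x,y)|\le g_0(x,y)\le\vartheta^{|x-y|},\qquad g_0(x,x)\ge1-\vartheta,
\]
and $g_0(x,y)\ge(1-\vartheta)^2$ across a fast bond. Take $\eta<(1-\vartheta)^2$. Let $\Lambda$ be any maximal set of sites with $g_0\le\eta$ between distinct members. The off-diagonal row sums of $|g_z|$ on $\Lambda$ are at most
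\[
\delta=\sum_{n\ge1}4n\min(\eta,\vartheta^n),
\]
which tends to zero with $\eta$.

First set $\varepsilon=0$. We seek a state with $a=0$ off $\Lambda$ and $a=h$ on $\Lambda$, that is,
\[
a_xg_0(x,x)=1-\sum_{y\in\Lambda,\,y\ne x}g_0(x,y)\,a_y^2/a_x\qquad(x\in\Lambda).
\]
For small $\delta$, Brouwer's theorem on the box $1/2\le a_xg_0(x,x)\le1$ gives a solution with $a_xg_0(x,x)=1-O(\delta)$. Since $\Lambda$ is maximal, $h=g_0a^2\ge\eta/4$ at every site.

Eliminate the inhibitor from the linearized equations. Off $\Lambda$ the resulting operator is $\sigma+1$. On $\Lambda$ it is $\sigma-1+2g_{\tau\sigma}a$. In the maximum norm, this is within $O(\delta)$ of the diagonal matrix with entries
\[
\sigma+1-2(1-Q_x),\qquad Q_x=g_{\tau\sigma}(x,x)/g_0(x,x).
\]
By the spectral theorem, $1-Q_x$ is an average of $\tau\sigma/(\lambda+\tau\sigma)$ over $\lambda\ge1$. For $\re\sigma\ge0$ we have $|\lambda+\tau\sigma|\,|1+\sigma|\ge(\lambda+\tau)|\sigma|$. Each diagonal entry thus has modulus at least $(1-\tau)/(1+\tau)$. Fix $\eta$ small enough for the diagonal to dominate. The resolvent of the Jacobian is then bounded on $\re\sigma\ge0$ by a constant depending only on $\tau$ and $\bar D$.

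Now $\|L_\varepsilon\|\le8\varepsilon_0$, and $F$ has uniformly bounded second derivatives near this state because $h\ge\eta/4$. The contraction principle gives a steady state within $O(\varepsilon_0)$. Its Jacobian also changes by $O(\varepsilon_0)$, so it is stable. It is positive because $a=A^{-1}(a^2/h)$.

Finally, select at least $cm$ fast bonds, so far apart that $g_0\le\eta$ between ends of different bonds. Choose one end of each, and extend the choice to a maximal set $\Lambda$. The other ends are excluded from $\Lambda$. Different choices therefore give different nonuniform states. $\Box$

\section*{IV. Discussion}

In Cases I and II, stable patterns persist at the standard values however close $p$ is to $p_c$ and however rare the reactive sites are. The loss of patterns seen at $p=0.005$ in \cite{BC} is thus not a threshold of the large system. The mechanism is local. A spike needs one favourable neighbourhood, and its inhibitor then keeps $a/h$ small in the rest of the medium. Theorem 2 places no restriction on the geometry outside the copies. It therefore also allows further-neighbour connections there, a question raised in \cite{BC}.

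In Cases III and IV, Theorem 3 gives a rigorous form of the rule that patterns require $\mu_h>\mu_a$ and a slowly diffusing activator \cite{Koch}. These conditions suffice for every realization with fast bonds. The theorem also covers, for small $D_a$, the perfect lattice and all percolation clusters of two or more sites.

The results have three limitations. First, Theorem 1 uses rare regions, in the manner of Lifshitz \cite{Lif}. Its constant $c$ is very small, and it says nothing about a $30\times30$ lattice. Second, we have not determined which pattern is reached from small random perturbations of $(1,1)$. Third, in Cases III and IV the existence of stable patterns is proved for sufficiently small activator diffusion, and remains open at $D_a=0.005$.

\begin{thebibliography}{99}
\bibitem{Turing} A. M. Turing, Phil. Trans. R. Soc. B {\bf 237}, 37 (1952).
\bibitem{GM} A. Gierer and H. Meinhardt, Kybernetik {\bf 12}, 30 (1972).
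\bibitem{Koch} A. J. Koch and H. Meinhardt, Rev. Mod. Phys. {\bf 66}, 1481 (1994).
\bibitem{BC} I. Bose and I. Chaudhuri, Phys. Rev. E {\bf 55}, 5291 (1997); cond-mat/9702230.
\bibitem{BC2} I. Bose and I. Chaudhuri, cond-mat/9812243.
\bibitem{OS} H. G. Othmer and L. E. Scriven, J. Theor. Biol. {\bf 32}, 507 (1971).
\bibitem{NM} H. Nakao and A. S. Mikhailov, Nature Phys. {\bf 6}, 544 (2010).
\bibitem{Krause} A. L. Krause, E. A. Gaffney, T. J. Jewell, V. Klika and B. J. Walker, Bull. Math. Biol. {\bf 86}, 21 (2024).
\bibitem{WW} J. Wei and M. Winter, {\it Mathematical Aspects of Pattern Formation in Biological Systems} (Springer, 2014).
\bibitem{KWX} T. Kolokolnikov, J. Wei and S. Xie, arXiv:2410.05692.
\bibitem{BHW} J. J. Bramburger, M. Holzer and J. Williams, arXiv:2402.09276.
\bibitem{PW} M. Pelz and M. J. Ward, arXiv:2301.06040.
\bibitem{Ang} S. Angenent, ``The shadowing lemma for elliptic PDE'', in {\it Dynamics of Infinite Dimensional Systems} (Springer, 1987).
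\bibitem{Yan} E. Yanagida, J. Differential Equations {\bf 179}, 311 (2002).
\bibitem{PP} M. D. Penrose and A. Pisztora, Adv. Appl. Probab. {\bf 28}, 29 (1996).
\bibitem{MS} R. S. MacKay and J.-A. Sepulchre, Physica D {\bf 82}, 243 (1995).
\bibitem{Lif} I. M. Lifshitz, Adv. Phys. {\bf 13}, 483 (1964).
\end{thebibliography}
\end{document}
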